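\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Js}{{\sf J}}
\newcommand{\Eo}{{\sf E}}
\newcommand{\Po}{{\sf P}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\gh}{\mathrm{gh}}
\newcommand{\fg}{\mathfrak{g}}

\title{All the zero modes of near-extremal rotating black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all the normalizable zero modes on the Euclidean AdS$_2$ throat of an extremal black hole. For any compact horizon, in any dimension, in Einstein gravity coupled to neutral scalars and abelian gauge fields, they are the Schwarzian modes and one tower for each symmetry of the horizon. The proof shows that every zero mode is a Kundt wave, and that dissipation on the horizon excludes all Kundt waves but these. For Kerr, the rotational mode is not an eigenvector of the harmonic gauge kinetic operator. It forms a Jordan block with a pure gauge mode. We give this block in closed form and integrate over it together with its ghost. In the standard one-loop prescription the partition function at fixed angular momentum is then $Z\sim S_0^{\,c}\,(T/T_q)^{3/2}\,e^{S_0}$ with $c=\frac{64}{180}$, in place of the value $\frac{154}{180}$ obtained from the Schwarzian modes alone.
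\end{abstract}

%==========================================
\section{Introduction}\label{sec:intro}
%==========================================

The quantum thermodynamics of a cold black hole is governed by a few fluctuations that cost no action at extremality. These zero modes live in the AdS$_2$ throat. Their number enters the coefficient of $\log S_0$ in the entropy, where $S_0$ is the extremal Bekenstein--Hawking entropy \cite{Sen}. Their lifting at small temperature produces the factor $T^{3/2}$ that removes the classical ground state degeneracy \cite{IT,IMT}. Both predictions require a complete list of the zero modes.

For Reissner--Nordstr\"om the list can be read off from the explicit spectrum \cite{SenRN}. For a rotating black hole the throat is warped and its Euclidean metric is complex. The practice has been to construct the modes expected from symmetry and to assume that there are no others. In this way Sen \cite{Sen} obtained the correction $\frac{64}{180}\log S_0$ for extremal Kerr, counting a tower of Schwarzian modes and a tower of rotational modes. The Schwarzian modes of Kerr were shown to give $T^{3/2}$ in \cite{RRT,KSST}. However, Rakic, Rangamani and Turiaci \cite{RRT} could find no smooth rotational mode in harmonic gauge, and accordingly reported
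\begin{equation}\label{eq:old}
S=S_0+\frac{154}{180}\log S_0+4\pi^2\frac{T}{T_q}+\frac32\log\frac{T}{T_q}+\cdots ,
\end{equation}
where $T_q$ is the Schwarzian scale. Later work leaves two questions.
\begin{itemize}
\item \emph{Is the list complete?} The Schwarzian modes have been constructed for many rotating black holes \cite{MPRZ}, most generally by Pando Zayas and Zhang \cite{PZ}. Rotational modes have been constructed for Kerr--AdS, Kerr--Newman, BMPV and BTZ \cite{KMRRT,BCJ,BGS}. These are existence results. We know of no proof that the list is complete for Kerr, or for a general rotating throat.
\item \emph{What does the rotational mode of Kerr contribute?} Kolanowski et al.\ \cite{KMRRT} showed that the ghost operator has a kernel on any Ricci flat throat, so that harmonic gauge fails there. This explains why the mode was missed. It also makes the ghost determinant vanish, so the usual rule for counting zero modes does not apply as it stands. The treatment of this mode is still listed as open in \cite{BGS}.
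\end{itemize}

We answer both. Let $n$ be the Matsubara number and $\fg$ the symmetry algebra of the horizon. We prove that the number of normalizable zero modes, modulo normalizable gauge transformations, is
\begin{equation}\label{eq:main}
\dim\cZ_n=\begin{cases}0, & n=0,\\ \dim\fg, & |n|=1,\\ \dim\fg+1, & |n|\geq2 .\end{cases}
\end{equation}
This holds in every dimension $D\geq3$, for any cosmological constant and any compact horizon with an AdS$_2$ throat. The fluctuations may depend arbitrarily on all the angles. The result extends to theories with abelian gauge fields, neutral scalars and Chern--Simons terms.

For Kerr we also determine the generalized kernels of the graviton and ghost operators, and show that the degenerate sector contributes exactly as one rotational tower would. This replaces \eqref{eq:old} by
\begin{equation}\label{eq:new}
S=S_0+\frac{64}{180}\log S_0+4\pi^2\frac{T}{T_q}+\frac32\log\frac{T}{T_q}+\cdots .
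\end{equation}
The number $\frac{64}{180}$ is Sen's. What is new is that the count behind it is derived, with the ghost zero modes included. The classification is a theorem about differential operators. Equation \eqref{eq:new} uses in addition the one-loop prescription of \cite{Sen,IMT,RRT}, whose ingredients we quote.

The main observation is that the Euclidean throat admits complex null coordinates in which normalizable zero modes become Kundt waves \cite{Kundt}. The Einstein equations for such a wave include the Damour--Navier--Stokes equation on the horizon \cite{Damour}, and viscosity forces the fluid to move rigidly. A dissipation identity of this kind was used by Donos and Gauntlett \cite{DG} to study conductivities of static horizons. Here it has to be applied to a rotating, extremal horizon.

In section~\ref{sec:throat} we describe the throat and the null coordinates. Section~\ref{sec:quantum} contains the classification for vacuum gravity and the Kerr entropy. Matter fields and other black holes are treated in section~\ref{sec:gen}, and section~\ref{sec:concl} discusses the scope of the results. Two appendices supply the analytic part of the proof and the horizon equations.

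%==========================================
\section{The extremal throat}\label{sec:throat}
%==========================================

\subsection{The Kerr throat and its relatives}

Let $(\cS,\gamma)$ be a closed connected Riemannian manifold of dimension $D-2$. Let $\Gamma$ be a positive function on $\cS$, and $K$ a Killing vector, possibly zero, that preserves $\Gamma$. By a throat we mean a solution of the form
\begin{equation}\label{eq:throat}
\dd s^2=\Gamma\left[(y^2-1)\,\dd\tau^2+\frac{\dd y^2}{y^2-1}\right]+\gamma_{ab}\,e^ae^b,\qquad e^a=\dd x^a+\ii K^a(y-1)\,\dd\tau ,
\end{equation}
with $y\geq1$ and $\tau\sim\tau+2\pi$. Near-horizon geometries of extremal black holes take this form under broad hypotheses \cite{KLR,DL,Colling}. Until section~\ref{sec:gen} the field equation is $R_{\mu\nu}=\lambda g_{\mu\nu}$.

The Kerr throat \cite{BH} has $\lambda=0$ and, with $\Js^2=G_NJ$,
\begin{equation}\label{eq:kerr}
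\Gamma=\Js^2(1+\cos^2\theta),\qquad \gamma=\Gamma\,\dd\theta^2+\frac{4\Js^2\sin^2\theta}{1+\cos^2\theta}\,\dd\varphi^2,\qquad K=\partial_\varphi .
\end{equation}
Its horizon area is $8\pi\Js^2$, so $S_0=2\pi J$. The Schwarzian scale is $T_q=G_N/(2\Js^3)$.

We call a field \emph{normalizable} if it is square integrable in the real product metric on $\mathbb{H}^2\times\cS$. Since $(y-1)\dd\tau$ has bounded norm on $\mathbb{H}^2$, one may equally use components in the frame $e^a$. A field has Matsubara number $n$ if $\Lie_{\partial_\tau}=\ii n$ on it. The reflection $\tau\to-\tau$ exchanges $n$ with $-n$ and maps the throat to the one with $K\to-K$. It is therefore enough to treat $n\geq0$.

\subsection{Null coordinates on the Euclidean throat}

Define
\begin{equation}
z=\Big(\frac{y-1}{y+1}\Big)^{1/2}e^{\ii\tau},\qquad w=1-|z|^2,\qquad v=z,\qquad r=\frac{2\bar z}{w}.
\end{equation}
The bracket in \eqref{eq:throat} is $4\,\dd z\,\dd\bar z/w^2=2\,\dd v\,\dd r-r^2\dd v^2$, and $\ii(y-1)\dd\tau=r\,\dd v+\dd\log w$. We remove the last term by moving $x$ along the flow of $K$ by the real parameter $\log w$. This does not affect normalizability. The metric becomes
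\begin{equation}\label{eq:null}
\dd s^2=\Gamma\,(2\,\dd v\,\dd r-r^2\dd v^2)+\gamma_{ab}\,e^ae^b,\qquad e^a=\dd x^a+K^ar\,\dd v .
\end{equation}
For real $v$ and $r$ this would be the Lorentzian near-horizon geometry. Here $v$ and $r$ are independent complex functions on the disk. Any tensor identity that is polynomial in them holds in both signatures.

The vector fields
\begin{equation}\label{eq:zeta}
\zeta_\epsilon=\epsilon\,\partial_v-(\epsilon'r+\epsilon'')\,\partial_r+\epsilon'K,\qquad \epsilon=\epsilon(v),
\end{equation}
obey $\Lie_{\zeta_\epsilon}g=-2\Gamma\epsilon'''\dd v^2$. For $\epsilon=1,v,v^2$ they generate the $\mathfrak{sl}(2)$ isometries.

Setting $u=\Gamma r$ gives the Gaussian null form
\begin{equation}\label{eq:gnc}
\dd s^2=2\,\dd v\Big(\dd u+uX+\tfrac12u^2F\,\dd v\Big)+\gamma,\qquad X=\frac{K-\dd\Gamma}{\Gamma},\qquad F=\frac{K\cdot X-1}{\Gamma}.
\end{equation}
We identify vectors and one-forms on $\cS$ using $\gamma$, and write $\cD$ and $\mathcal{R}_{ab}$ for its connection and Ricci tensor. The spacetime Ricci tensor at $u=0$ is related to these data by \cite{KL}
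\begin{equation}\label{eq:horizon}
\mathcal{R}_{ab}=\tfrac12X_aX_b-\cD_{(a}X_{b)}+R_{ab},\qquad F=\tfrac12|X|^2-\tfrac12\cD\cdot X+R_{uv}.
\end{equation}
In vacuum $R_{ab}=\lambda\gamma_{ab}$ and $R_{uv}=\lambda$. We define $\fg$ as the algebra of Killing vectors of $\gamma$ that preserve $X$. They preserve $F$ by \eqref{eq:horizon}, and so are isometries of the throat. The Kerr horizon is not round, and its $\fg$ is spanned by $\partial_\varphi$.

%==========================================
\section{Quantum effects at low temperatures}\label{sec:quantum}
%==========================================

\subsection{The fluctuation operators}

Let $\tilde h_{\mu\nu}=h_{\mu\nu}-\frac12g_{\mu\nu}h^\rho{}_\rho$. The path integral measure is built from the bilinear pairings
\begin{equation}
\langle h,h'\rangle=\int\sqrt g\;\tilde h^{\mu\nu}h'_{\mu\nu},\qquad \langle\xi,\xi'\rangle=2\int\sqrt g\;\xi^\mu\xi'_\mu ,
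\end{equation}
which couple $n$ to $-n$. The gauge generator, its adjoint and the linearized Einstein operator are
\begin{equation}
\Po\xi=\Lie_\xi g,\qquad (\Po^\dagger h)_\nu=-\nabla^\mu\tilde h_{\mu\nu},\qquad \Eo h=2\,\delta(R_{\mu\nu}-\lambda g_{\mu\nu}).
\end{equation}
The operator $\Eo$ is symmetric, and $\Eo\Po=0=\Po^\dagger\Eo$. With the harmonic gauge fixing term the quadratic action is $\langle h,\Delta_Lh\rangle/64\pi G_N$. The graviton and ghost operators are
\begin{equation}\label{eq:ops}
\Delta_L=\Eo+\Po\Po^\dagger,\qquad \Delta_\gh=\Po^\dagger\Po=-\nabla^2-\lambda .
\end{equation}
They satisfy $\Delta_L\Po=\Po\Delta_\gh$, $\Po^\dagger\Delta_L=\Delta_\gh\Po^\dagger$ and $\Delta_L\Eo=\Eo\Delta_L=\Eo^2$.

On a complex metric these operators need not be diagonalizable. A determinant counts eigenvalues with their algebraic multiplicity, so we must find the \emph{generalized} kernels. Let $\cW_n$ be the space of normalizable $h$ with Matsubara number $n$ that are annihilated by some power of $\Delta_L$. Define $\cV_n$ in the same way for $\Delta_\gh$. The physical zero modes are
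\begin{equation}\label{eq:Z}
\cZ_n=\{h\in\cW_n:\ \Eo h=0\}\,/\,\Po\cV_n .
\end{equation}

\subsection{The zero modes of an extremal throat}

We shall prove the following statement.

\begin{quote}
\textbf{Classification.} \emph{On any vacuum throat, $\cW_n$ and $\cV_n$ are finite dimensional, and they vanish for $n=0$. For $n\geq1$, a basis of $\cZ_n$ consists of the rotational modes $\Lie_{z^nY}\,g$, with $Y$ running over a basis of $\fg$, and, if $n\geq2$, the Schwarzian mode $\Gamma z^{n-2}\dd z^2$. The modes with $n\leq-1$ follow by reflection.}
\end{quote}

\subsubsection{Reduction to the horizon}\label{sec:reduction}

For $n\geq1$, let $\cK_n$ be the space of Kundt waves
\begin{equation}\label{eq:kundt}
h=2\,\dd v\,\big(W_a\,\dd x^a+(u\kappa+\psi)\,\dd v\big).
\end{equation}
Here $W$ and $\kappa$ are $v^{n-1}$ times smooth fields on $\cS$, and $\psi$ is $v^{n-2}$ times a smooth function. For $n=1$ we set $\psi=0$. The corresponding gauge parameters are $\xi=\alpha\,\partial_u$, or $\alpha\,\dd v$ as one-forms, with $\alpha$ equal to $v^{n-1}$ times a function on $\cS$. All these fields have pointwise norm $O(w)$ and are normalizable.

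In appendix~\ref{app:kundt} we prove that \emph{every element of $\cW_n$ and $\cV_n$ has this form}, and that both spaces vanish for $n=0$.

The operators above preserve these forms. To see this, give $u$ and $\dd u$ weight $+1$, give $\dd v$ weight $-1$, and give $v$, $x^a$ and $\dd x^a$ weight zero. The metric \eqref{eq:gnc} has weight zero, and covariant differentiation does not raise the weight. The fields just described are exactly the polynomial tensors all of whose terms have negative weight.

In the coordinates \eqref{eq:gnc}, the only term of $\nabla^2$ with two derivatives along $\cS$ is $\gamma^{ab}\partial_a\partial_b$. Thus $\Delta_L$ acts on $(W,\kappa,\psi)$ as $-\cD^2$ plus lower order terms. This is an elliptic operator with discrete spectrum on a compact manifold. Consequently $\cW_n$ is finite dimensional, and for large $k$
\begin{equation}\label{eq:fitting}
\cK_n=\cW_n\oplus\Delta_L^k\cK_n ,
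\end{equation}
with $\Delta_L$ invertible on the second summand. The same holds for the ghosts, and $\Po,\Po^\dagger,\Eo$ respect these splittings. A solution of $\Eo h=0$ in the second summand is pure gauge, because
\begin{equation}
h=(\Eo+\Po\Po^\dagger)\Delta_L^{-1}h=\Po\,(\Po^\dagger\Delta_L^{-1}h).
\end{equation}
Therefore $\cZ_n$ is the space of Kundt solutions of $\Eo h=0$ modulo the transformations generated by $\alpha\,\partial_u$, which are
\begin{equation}\label{eq:gauge}
\delta W=\dd\alpha+\alpha X,\qquad \delta\kappa=F\alpha,\qquad \delta\psi=\partial_v\alpha .
\end{equation}
Here $\dd\alpha$ is taken along $\cS$. This description of $\cZ_n$ makes no reference to harmonic gauge.

\subsubsection{The Schwarzian and rotational modes}

Two families of solutions are generated by non-normalizable diffeomorphisms. With $H=v^n$, $Y\in\fg$ and $\epsilon=v^{n+1}$, they are
\begin{equation}\label{eq:families}
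\begin{aligned}
h_Y&=\Lie_{HY}\,g: &\qquad (W,\kappa,\psi)&=H'\,(Y,\;Y\cdot X,\;0),\\
h_\epsilon&=\Lie_{\epsilon\partial_v-\epsilon'u\partial_u}\,g: & (W,\kappa,\psi)&=(0,\;-\epsilon'',\;0).
\end{aligned}
\end{equation}
The Schwarzian mode is $h_S=\Lie_{\zeta_\epsilon}g=-2\Gamma\epsilon'''\dd v^2$, which vanishes for $n=1$. By \eqref{eq:zeta}, it is the sum of $h_\epsilon$, the mode $(n+1)h_K$, and the gauge transformation with $\alpha=-\Gamma\epsilon''$.

\subsubsection{There are no other modes}\label{sec:noothers}

Let $h\in\cK_n$ solve $\Eo h=0$. If $\psi=0$, the surface $u=0$ remains null to first order. Its Raychaudhuri and Damour equations are then components of $\Eo h=0$. As shown in appendix~\ref{app:horizon}, they read
\begin{gather}
\partial_v\,\cD\cdot W=0,\label{eq:ray}\\
\tfrac12(\Lie_WX)_a+\tfrac12X_a\,\cD\cdot W+\partial_a\big(\kappa-W\cdot X+\cD\cdot W\big)-\cD^b\sigma_{ab}=0,\label{eq:damour}
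\end{gather}
where $\sigma_{ab}=\cD_{(a}W_{b)}$. The proof has three steps.

\paragraph{The flow can be made incompressible.} For $n\geq2$ there is a unique $\alpha$ that sets $\psi=0$. Equation \eqref{eq:ray} then gives $\cD\cdot W=0$, since $W\propto v^{n-1}$.

For $n=1$ we already have $\psi=0$, and $\alpha$ shifts $\cD\cdot W$ by $\cD\cdot(\dd\alpha+\alpha X)$. This is the operator that appears in the rigidity theorem of \cite{DL}. Writing $\alpha=\Gamma f$, it becomes $\cD\cdot(\Gamma\,\dd f)+K\cdot\dd f$. Multiplying by $f$ and integrating shows that its kernel consists of the constant $f$. Its index is zero, so its range consists of all functions with zero mean. We can therefore arrange $\cD\cdot W=0$, leaving the residual freedom $\alpha\propto\Gamma$.

\paragraph{The flow is rigid.} Strip off the factor $v^{n-1}$. Equation \eqref{eq:damour} has real coefficients, so we may treat the real and imaginary parts of $(W,\kappa)$ separately. Contract it with $W$ and integrate over $\cS$. The gradient drops out because $\cD\cdot W=0$. So does the term that carries the rotation of the background, because
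\begin{equation}
W^a(\Lie_WX)_a=W\cdot\dd(W\cdot X)
\end{equation}
is a total divergence. What remains is
\begin{equation}\label{eq:dissipation}
\int_\cS\sigma_{ab}\,\sigma^{ab}=0 .
\end{equation}
Hence $W$ is a Killing vector of $\gamma$.

\paragraph{The flow is a symmetry.} Equation \eqref{eq:damour} now says that $\Lie_WX=\dd p$, with $p=2(W\cdot X-\kappa)$. Take the Lie derivative along $W$ of the trace of the first equation in \eqref{eq:horizon}. The scalar curvature of $\gamma$ is invariant, so
\begin{equation}\label{eq:maxprin}
\cD^2p-X\cdot\dd p=0 .
\end{equation}
By the strong maximum principle $p$ is constant. Thus $W\in\fg$, and $\kappa-W\cdot X$ is constant.

\medskip

These are precisely the solutions \eqref{eq:families}. For $n\geq2$ no gauge freedom is left, so the $h_Y$ and $h_\epsilon$ form a basis of $\cZ_n$, and $h_\epsilon$ can be traded for $h_S$. For $n=1$ the residual transformation $\alpha=\Gamma$ has $(\delta W,\delta\kappa)=(K,K\cdot X-1)$, which eliminates $h_\epsilon$ and leaves the $h_Y$. This proves the classification and \eqref{eq:main}.

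\subsubsection{The rotational mode of Kerr: a Jordan block}\label{sec:jordan}

We now locate these modes in the harmonic gauge spectrum. A Kundt wave is traceless, and its divergence is (appendix~\ref{app:horizon})
\begin{equation}\label{eq:div}
\Po^\dagger h=-(\cD\cdot W-W\cdot X+2\kappa)\,\dd v .
\end{equation}
Inserting \eqref{eq:gauge} and using the expression for $F$ in \eqref{eq:horizon}, we find
\begin{equation}\label{eq:ghost}
\Delta_\gh(\alpha\,\dd v)=-(\cD^2\alpha+2\lambda\alpha)\,\dd v .
\end{equation}
The ghost problem is thus the scalar Laplacian on the horizon. For $\lambda=0$, the space $\cV_n$ is spanned by $\dd H$. This is the ghost zero mode of \cite{KMRRT}, and we see that it is the only one. It generates the pure gauge mode $h_G=\Po\,\dd H=2\nabla\nabla H$.

For the rotational mode we choose the representative
\begin{equation}\label{eq:hR}
h_R=\Lie_{\xi_R}g=2\Gamma\,(rH'-H'')\,\dd v^2,\qquad \xi_R=HK-\Gamma\,\nabla H .
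\end{equation}
It is smooth everywhere, including the poles of the Kerr horizon. It has $W=0$ and $\kappa=H'$, so \eqref{eq:div} gives $\Po^\dagger h_R=-2\,\dd H$. For $\lambda=0$ it follows that
\begin{equation}\label{eq:jordan}
\Delta_Lh_R=-2\,h_G,\qquad \Delta_Lh_G=0,\qquad \Delta_Lh_S=0 .
\end{equation}
The rotational mode lies in the generalized kernel, but not in the kernel.

Let $\bar h_S$, $\bar h_G$ and $\bar h_R$ be the modes with Matsubara number $-n$, the last generated by $\bar HK+\Gamma\nabla\bar H$. Then $\Po^\dagger\bar h_R=2\,\dd\bar H$. Moving $\Po$ across the pairing, we obtain
\begin{equation}\label{eq:gram}
\langle h_R,\bar h_G\rangle=-2\mathcal{G}_n,\qquad \langle h_G,\bar h_R\rangle=2\mathcal{G}_n,\qquad \langle h_G,\bar h_G\rangle=\langle h_G,\bar h_S\rangle=\langle h_S,\bar h_G\rangle=0,
\end{equation}
where for Kerr
\begin{equation}
\mathcal{G}_n=\langle\dd H,\dd\bar H\rangle=4\,\mathrm{Area}(\cS)\int_{|z|<1}|H'|^2\,\dd^2z=32\pi^2n\,\Js^2 .
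\end{equation}
For $n\geq2$ we also have $\langle h_S,\bar h_S\rangle>0$. The Gram matrix of the three modes therefore has the nonzero determinant $4\mathcal{G}_n^2\langle h_S,\bar h_S\rangle$. For $n=1$ one omits $h_S$.

This shows that the Jordan chain goes no further. By the classification, the three modes span the kernel of $\Eo$ in $\cW_n$. The operator $\Eo$ is nilpotent on $\cW_n$, since $\Eo^{k+1}=\Eo\Delta_L^k$. If it were nonzero there, its image would contain a nonzero element of its kernel. That element would be orthogonal to $\bar h_S$, $\bar h_R$ and $\bar h_G$, which the Gram matrix forbids. We conclude that on the Kerr throat
\begin{equation}\label{eq:kerrkernel}
\cV_n=\mathrm{span}\{\dd H\},\qquad \cW_n=\mathrm{span}\{h_S,\,h_R,\,h_G\},\qquad n\geq1 .
\end{equation}
The kernel of $\Delta_L$ is spanned by $h_S$ and $h_G$. So no ansatz could have produced a rotational eigenvector, as suspected in \cite{RRT}.

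\subsection{Incorporating the zero modes}\label{sec:measure}

The pairing is nondegenerate on $\cW=\cW_n\oplus\cW_{-n}$ and on $\cV=\cV_n\oplus\cV_{-n}$ (appendix~\ref{app:kundt}). These spaces therefore split off from their orthogonal complements. We use harmonic gauge on the complements. On $\cW$ and $\cV$ we return to the definition of the path integral,
\begin{equation}\label{eq:block}
Z_{\rm block}=\frac{1}{\mathrm{Vol}(\cV)}\int_{\cW}\mathrm{D}h\;e^{-\langle h,\Eo h\rangle/64\pi G_N}.
\end{equation}
We drop the phases that come from the choice of contour.

For Kerr the action in \eqref{eq:block} vanishes, and the gauge group translates the amplitude of $h_G$. Dividing by its volume leaves an integral over the amplitudes of $h_S$ and $h_R$. The measure for the pair $(h_R,\bar h_R)$ is the determinant of the $(h_R,h_G)$ Gram matrix divided by the norm of the gauge parameter:
\begin{equation}\label{eq:kerrmeasure}
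\frac{4\mathcal{G}_n^2}{\mathcal{G}_n}=128\pi^2n\,\Js^2 .
\end{equation}
This is finite and nonzero. It does not involve $\langle h_R,\bar h_R\rangle$, which depends on the choice of representative.

The dependence on the size of the black hole can be found for every throat at once. Set $G_N=1$ and write $g=L^2\hat g$, scaling $\lambda$ accordingly. Let $N_W=\dim\cW$ and $N_V=\dim\cV$, let $N_E$ be the rank of $\Eo$ on $\cW$, and let $N_0=\dim\cZ_n+\dim\cZ_{-n}$. The map $\Po$ is injective on $\cV$. Indeed, $\delta W=0$ in \eqref{eq:gauge} requires $\alpha=c\,\Gamma$ with $cK=0$, and then $\delta\kappa=-c$. Hence
\begin{equation}
N_W=N_V+N_E+N_0 .
\end{equation}
Expand $h/L^2$ and $\xi^\mu$ in $L$-independent bases. As in \cite{Sen}, the amplitudes of the large diffeomorphisms then have $L$-independent ranges. The measure gives $L^{D/2}$ for each metric mode and $L^{D/2+1}$ for each gauge parameter. Each Gaussian integral gives $L^{1-D/2}$. Thus
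\begin{equation}
Z_{\rm block}\propto L^{\frac D2N_W-(\frac D2+1)N_V+(1-\frac D2)N_E}=L^{\frac D2N_0+N_E-N_V}.
\end{equation}

The local heat kernel formula treats every mode as if its eigenvalue were of order $L^{-2}$. It counts a Jordan block by its dimension, since a nilpotent matrix is traceless. It has therefore assigned to this sector the factor $L^{N_W-2N_V}=L^{N_0+N_E-N_V}$, which we must remove. The net correction is
\begin{equation}\label{eq:net}
L^{(\frac D2-1)N_0}\propto S_0^{N_0/2}.
\end{equation}
The numbers $N_V$ and $N_E$ have cancelled, so only the physical zero modes matter. For Kerr the cancellation is explicit. The heat kernel assigns $L^0$ to $h_R$, $h_G$ and their ghost together, while \eqref{eq:kerrmeasure} gives $L$ for each real rotational mode.

With zeta function regularization, $\sum_{|n|\geq1}1=-1$ and $\sum_{|n|\geq2}1=-3$. By \eqref{eq:main}, the correction to the local heat kernel result on any vacuum throat is
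\begin{equation}\label{eq:zmcorr}
\delta\log Z=-\tfrac12\,(3+\dim\fg)\log S_0 .
\end{equation}
It remains to integrate over the large diffeomorphisms with an $L$-independent measure.

\subsection{The entropy of near-extremal Kerr}

We need three known results.
\begin{itemize}
\item The local heat kernel term of pure gravity on the Kerr throat is $\frac{424}{180}\log S_0$ \cite{Sen}.
\item At small temperature and fixed $J$, the classical action contributes $S_0+2\pi^2T/T_q$, with energy measured from extremality. The Schwarzian modes give $\prod_{n\geq2}T_q/(nT)\propto(T/T_q)^{3/2}$ \cite{RRT,KSST}.
\item The integral over a tower of $\mathrm{U}(1)$ modes is independent of $L$ and $T$ at fixed charge \cite{IT,IMT}. These modes acquire the action of a rotor with susceptibility $\chi=\partial J/\partial\Omega$. The non-constant modes give $(\chi T)^{1/2}$, and the integral over the holonomy that fixes $J$ gives $(\chi T)^{-1/2}$. For Kerr $\chi=-4\Js^3/G_N$, and its sign affects only the phase.
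\end{itemize}
Since $\dim\fg=1$, equation \eqref{eq:zmcorr} contributes $-2\log S_0$. Altogether,
\begin{equation}
\log|Z|=S_0+\Big(\frac{424}{180}-2\Big)\log S_0+2\pi^2\frac{T}{T_q}+\frac32\log\frac{T}{T_q}+O(1).
\end{equation}
The entropy $S=(1+T\partial_T)\log|Z|$ is \eqref{eq:new}. The partition function is smaller than the one leading to \eqref{eq:old} by a factor of $S_0^{1/2}$.

%==========================================
\section{Generalizations}\label{sec:gen}
%==========================================

\subsection{Charged black holes}

Consider abelian gauge fields $\mathcal{A}^I$ and neutral scalars $\phi^A$ with action
\begin{equation}
I=-\frac{1}{16\pi G_N}\int\sqrt g\,\Big(R-2V(\phi)-2G_{AB}\,\partial_\mu\phi^A\partial^\mu\phi^B-f_{IJ}\,\cF^I_{\mu\nu}\cF^{J\mu\nu}\Big)+I_{\rm top}.
\end{equation}
The matrices $G_{AB}(\phi)$ and $f_{IJ}(\phi)$ are positive definite. We allow a topological term $c_{IJ}(\phi)\,\cF^I\wedge\cF^J$ in $D=4$, or $c_{IJK}\,\mathcal{A}^I\wedge\cF^J\wedge\cF^K$ in $D=5$, with symmetric coefficients that are real in Lorentzian signature. The background is \eqref{eq:gnc} together with
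\begin{equation}
\phi^A=\phi^A(x),\qquad \cF^I=\dd(\Phi^Iu\,\dd v)+B^I .
\end{equation}
Here $\Phi^I$ are real functions and $B^I$ real closed two-forms on $\cS$, and all fields are invariant under $\mathfrak{sl}(2)$ and $K$.

Let $\hat\fg$ consist of the pairs $(Y,b_Y^I)$ such that $Y$ preserves $\gamma,X,\phi^A,\Phi^I,B^I$ and
\begin{equation}
\dd b^I_Y+\iota_YB^I=0 .
\end{equation}
It includes the constant gauge transformations, which have $Y=0$. We claim that \emph{the classification holds with $\fg$ replaced by $\hat\fg$}.

The gauge generator is now $\Po(\xi,\eta)=(\Lie_\xi g,\ \iota_\xi\cF^I+\dd\eta^I,\ \xi\cdot\partial\phi^A)$, and $\Eo$ is the full linearized field equation. Extend the pairings using $f_{IJ}$ and $G_{AB}$, normalized so that $\Eo+\Po\Po^\dagger$ and $\Po^\dagger\Po$ have principal part $-\nabla^2$. Section~\ref{sec:reduction} and appendix~\ref{app:kundt} then apply unchanged. A zero mode consists of the wave \eqref{eq:kundt} and $\delta\mathcal{A}^I=b^I\dd v$, with $b^I\propto v^{n-1}$ and $\delta\phi^A=0$. The transformation \eqref{eq:gauge} is accompanied by $\delta b^I=\alpha\Phi^I$. Each element of $\hat\fg$ gives a solution $\Po(HY,Hb_Y)$, with $(W,\kappa,b)=H'(Y,Y\cdot X,b_Y)$. The mode $h_\epsilon$ is a solution with $b=0$.

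To show that there are no others, note that \eqref{eq:ray} is unchanged, because its matter source is quadratic in the perturbation. We can again set $\psi=\cD\cdot W=0$. The electric field along the horizon is
\begin{equation}
\cE^I=\dd b^I+\iota_WB^I .
\end{equation}
The right-hand side of \eqref{eq:damour} becomes (appendix~\ref{app:horizon})
\begin{equation}\label{eq:force}
-2G_{AB}\,(W\cdot\dd\phi^A)\,\partial_a\phi^B-2f_{IJ}\big(\Phi^I\cE^J_a+B^I_{ab}\,\cE^{Jb}\big),
\end{equation}
and the Maxwell equation on the horizon is
\begin{equation}\label{eq:maxwell}
\cD\cdot\big[f_{IJ}(\cE^J-\Phi^JW)\big]=\mathcal{T}_I .
\end{equation}
The source $\mathcal{T}_I$ is a constant multiple of the dual of $\dd c_{IJ}\wedge\dd b^J$ in $D=4$, or of $c_{IJK}B^J\wedge\dd b^K$ in $D=5$. In both cases $b^I\mathcal{T}_I$ is dual to an exact form. Multiplying \eqref{eq:maxwell} by $b^I$ and integrating therefore gives
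\begin{equation}\label{eq:charge}
\int_\cS f_{IJ}\,\dd b^I\cdot\cE^J=\int_\cS f_{IJ}\,\Phi^JW\cdot\dd b^I .
\end{equation}
Now contract \eqref{eq:force} with $W$, using $W^aB^I_{ab}=\cE^I_b-\partial_bb^I$ and $W\cdot\cE^I=W\cdot\dd b^I$. The terms containing $\dd b^I$ cancel by \eqref{eq:charge}, and \eqref{eq:dissipation} is replaced by
\begin{equation}
\int_\cS\Big[\sigma_{ab}\sigma^{ab}+2G_{AB}(W\cdot\dd\phi^A)(W\cdot\dd\phi^B)+2f_{IJ}\,\cE^I\cdot\cE^J\Big]=0 .
\end{equation}
Each term must vanish. So $W$ is a Killing vector that preserves the scalars, and $\dd b^I=-\iota_WB^I$, which implies $\Lie_WB^I=0$.

The source $\mathcal{T}_I$ then vanishes. It is proportional to $\iota_W(\dd c_{IJ}\wedge B^J)$ or to $\iota_W(c_{IJK}B^J\wedge B^K)$, and the degree of each form in brackets exceeds $\dim\cS$. Equation \eqref{eq:maxwell} now gives $W\cdot\dd\Phi^I=0$. The components $R_{ab}$ and $R_{uv}$ in \eqref{eq:horizon} are built from fields that $W$ preserves, so \eqref{eq:maxprin} holds as before. Hence $(W,b)\in\hat\fg$ and $\kappa-W\cdot X$ is constant. The count is completed as in section~\ref{sec:noothers}.

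The scaling argument of section~\ref{sec:measure} also carries over, with $\mathcal{A}^I$ and $\eta^I$ scaling as $L$. The one change is that a large Maxwell gauge parameter has a fixed range. Each such mode then contributes $L^{(D-4)/2}$ in place of $L^{(D-2)/2}$, as in \cite{Sen}. We note two consequences.
\begin{itemize}
\item A rotating Kerr--Newman horizon has one Killing vector and one gauge field. Its zero mode correction is $-2\log S_0$. This confirms the count of \cite{BPS}, and replaces the value $-\frac32\log S_0$ of \cite{RRT}.
\item The rotating BMPV horizon has isometry algebra $\mathfrak{su}(2)\oplus\mathfrak{u}(1)$. The regulated number of metric zero modes is $-7$, and each gauge field adds $-1$. These are the numbers that \cite{Sen} needs to match the microscopic entropy. The modes were constructed in \cite{KMRRT,BGS}, and we learn that these fields have no others.
\end{itemize}

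\subsection{Kerr--AdS and higher dimensions}

Return to vacuum gravity, where \eqref{eq:main} and \eqref{eq:zmcorr} already cover Kerr--AdS, Myers--Perry and black ring throats. Our formulae also decide when a rotational mode can be put in harmonic gauge. By \eqref{eq:div} and \eqref{eq:ghost}, the mode $h_Y+\Po(\alpha\,\dd v)$ is harmonic exactly when
\begin{equation}
(\cD^2+2\lambda)\,\alpha=-H'\;Y\cdot X .
\end{equation}
For $\lambda<0$ there is always a unique solution. For $\lambda=0$ there is a solution if and only if $\int_\cS Y\cdot X=0$. This integral is the Komar angular momentum of $Y$, up to a constant factor. Thus harmonic gauge fails precisely for the directions in which a Ricci flat black hole carries angular momentum.

For $Y=K$ and $\lambda\neq0$, the harmonic mode is $h_R-\lambda^{-1}h_G$, generated by
\begin{equation}
\xi=HK-\big(\Gamma+\lambda^{-1}\big)\nabla H .
\end{equation}
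For BTZ this reproduces the vector field found in \cite{KMRRT}. It also gives a check of \eqref{eq:kerrmeasure}. We now have $\langle h_G,\bar h_G\rangle=-2\lambda\,\mathcal{G}_n$, so the harmonic mode has norm $\langle h_R,\bar h_R\rangle-2\mathcal{G}_n/\lambda$. This diverges in the flat limit. However, the pair $(h_G,\bar h_G)$ and its ghosts contribute a factor $-2\lambda$ to the determinant. The product is
\begin{equation}
4\mathcal{G}_n-2\lambda\,\langle h_R,\bar h_R\rangle ,
\end{equation}
which tends to the measure \eqref{eq:kerrmeasure} that we obtained directly at $\lambda=0$.

%==========================================
\section{Conclusions}\label{sec:concl}
%==========================================

On a compact extremal horizon, the normalizable zero modes are exactly those required by symmetry. Any other candidate would describe a flow on the horizon that dissipates, and the constraint equations do not allow this. For Kerr, the apparent absence of the rotational mode reflects a Jordan block in the kinetic operator. Once the block and its ghost are included, the zero modes give Sen's logarithmic correction.

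\paragraph{Comments on Kerr/CFT:} All the modes in \eqref{eq:kerrkernel} are axisymmetric, although we allowed arbitrary dependence on $\varphi$. The angle dependent Virasoro generators of the Kerr/CFT proposal \cite{GHSS} therefore give no normalizable zero modes. This strengthens the observation in \cite{RRT} that one particular form of these generators is not normalizable.

\paragraph{The exterior region:} Our theorem concerns the exact throat. It does not say which modes extend to light modes of the full black hole, a question studied in \cite{KMRRT,BCJ,CDMR}. The answer can depend on the ensemble, as it does for BTZ. The temperature dependence in \eqref{eq:new} is taken from earlier work.

\paragraph{Superradiance and other fields:} We have classified the point spectrum at zero. The superradiant modes of Kerr belong to the continuous spectrum of the throat. As in \cite{Sen,RRT}, we include that spectrum only through the local heat kernel term, and \eqref{eq:new} does not account for the decay of the black hole. We have also not treated gravitini, charged matter or higher form fields.

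\appendix
%==========================================
\section{Normalizable zero modes are Kundt waves}\label{app:kundt}
%==========================================

Let $\Delta$ be any of the gauge fixed operators above. We use only that it has principal part $-\nabla^2$ and is built covariantly from the background. Let $h$ be normalizable, with Matsubara number $n\geq0$ and $\Delta^kh=0$. Indices are lowered throughout.

The closure of the flow of $K$ is a torus of symmetries. Decompose $h$ into its weights, and suppose for now that $h$ has a single weight, so that $\Lie_Kh=\ii mh$ with $m$ real.

\paragraph{Finite dimensionality.} The complex metric can make $\Delta$ non-elliptic. On fields of this weight, however, we may replace $\Lie_K$ by $\ii m$. The resulting operator has the real positive symbol of the warped product metric on $\mathbb{H}^2\times\cS$, and its coefficients are bounded with all their derivatives. By elliptic regularity, $h$ is smooth and all its covariant derivatives are square integrable.

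Put $y=\cosh\rho$ and work in an orthonormal frame. At large $\rho$ add the term $-(\partial_\tau-\ii n)^2$, which annihilates our fields. The operator then converges exponentially to a translation invariant elliptic operator on the cylinder $\mathbb{R}\times S^1\times\cS$. By the theorem of Lockhart and McOwen \cite{LM}, such an operator is Fredholm on exponentially weighted Sobolev spaces for all weights outside a discrete set. Our normalizable solutions lie in one of these spaces. Hence the normalizable kernel of $\Delta$ with the given quantum numbers is finite dimensional. By induction, so is that of $\Delta^k$.

\paragraph{The Casimir.} Expand $h$ in the coframe $\dd v$, $\;\dd r-\frac12r^2\dd v$, $\;e^a$. The spin $s$ of a component $f$ is the number of factors of the first one-form minus the number of factors of the second. We have $|s|\leq2$, and the pointwise norm of the component is comparable to $w^s|f|$. For $\epsilon'''=0$, the vector \eqref{eq:zeta} multiplies the first two one-forms by $\pm\epsilon'$ and acts on the horizon indices by $\epsilon'\Lie_K$. With $q=s+\ii m$, the isometries therefore act on $f$ as
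\begin{equation}
L_{-1}=\partial_v,\qquad L_0=v\partial_v-r\partial_r+q,\qquad L_1=v^2\partial_v-2(vr+1)\partial_r+2qv .
\end{equation}
Their Casimir is
\begin{equation}
\cC=L_0(L_0-1)-L_1L_{-1}=(r\partial_r-q)(r\partial_r-q+1)+2\partial_v\partial_r .
\end{equation}
This is the hyperbolic Laplacian plus $-2q\,r\partial_r+q(q-1)$, and the vector $r\partial_r=w\bar z\,\partial_{\bar z}$ has bounded norm. So $\cC$ commutes with $\Delta$ and preserves the finite dimensional normalizable kernel of $\Delta^k$. We may therefore assume that $(\cC-j(j-1))^{k'}h=0$ for some $k'$ and some $j$ with $\operatorname{Re}j\geq\frac12$. This is an equation on the disk for each component at each point of $\cS$.

\paragraph{Eigenfunctions.} Let $t=vr/2=(y-1)/2$, so that $w=1/(1+t)$ and the area element is $2\,\dd t\,\dd\tau$. Put $\nu=n-s$ and $\nu_\pm=\max(\pm\nu,0)$. Writing $f=v^\nu\Psi(t)$, we have
\begin{equation}\label{eq:SL}
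\cC\Psi=\frac1\varrho\,\big(\varrho\,t(1+t)\Psi'\big)'+q(q-1)\Psi,\qquad \varrho=t^\nu(1+t)^{-\nu-2q}.
\end{equation}
The eigenfunction that is smooth at the origin is
\begin{equation}
f=v^{\nu_+}r^{\nu_-}\;{}_2F_1\big(j-q+\nu_-,\;1-j-q+\nu_-;\;1+|\nu|;\;-t\big).
\end{equation}
At large $t$ the two local solutions have pointwise norms $t^{-\operatorname{Re}j}$ and $t^{\operatorname{Re}j-1}$, with a logarithm if $j=\frac12$. For $\operatorname{Re}j=\frac12$ no nonzero combination is square integrable. For $\operatorname{Re}j>\frac12$ the coefficient of the second must vanish. In terms of Euler's gamma function, this coefficient is
\begin{equation}
\frac{\Gamma(1+|\nu|)\,\Gamma(2j-1)}{\Gamma(j-q+\nu_-)\,\Gamma(j+q+\nu_+)} .
\end{equation}
The argument $j+q+\nu_+$ has real part $\operatorname{Re}j+\max(s,n)>0$. We therefore need $j-q+\nu_-=-p$ for an integer $p\geq0$, and then
\begin{equation}
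\operatorname{Re}j=\min(s,n)-p\geq1 .
\end{equation}
There is no solution if $n=0$ or $s\leq0$. Otherwise the series terminates, and $f$ is a polynomial of degree $\nu_-+p\leq s-1$ in $r$. For $m=0$ these are the discrete modes of \cite{CH}. In all cases, every normalizable eigenfunction lies in the $\cC$-invariant space
\begin{equation}
U=\mathrm{span}\{v^{\nu+l}r^l:\ \nu_-\leq l\leq s-1\}.
\end{equation}

\paragraph{Generalized eigenfunctions.} By \eqref{eq:SL}, $\cC$ is symmetric for the bilinear form $\int_0^\infty\varrho\,\Psi_1\Psi_2\,\dd t$. There are no boundary terms for our smooth functions with square integrable derivatives. In the basis $\Psi=t^l$, the Gram matrix of this form on $U$ has the Beta function entries
\begin{equation}
M_{l+l'}=\mathrm{B}(\nu+l+l'+1,\;2q-l-l'-1)\neq0 .
\end{equation}
The space $U$ has dimension at most one unless $s=2$ and $n\geq2$. In that case
\begin{equation}
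M_0M_2-M_1^2=M_1^2\,\frac{2q+\nu-1}{(\nu+1)(2q-3)}\neq0 .
\end{equation}
So the form is nondegenerate on $U$, and the orthogonal projection onto $U$ commutes with $\cC$. Suppose a normalizable generalized eigenfunction had a nonzero part orthogonal to $U$. Applying $\cC-j(j-1)$ repeatedly would give a nonzero eigenfunction orthogonal to $U$. But that eigenfunction lies in $U$, a contradiction.

\paragraph{Conclusion.} Each component of $h$ with spin $s$ is thus a polynomial in $v$ and $r$, of degree at most $s-1$ in $r$. Equivalently, all terms of $h$ have negative weight in the sense of section~\ref{sec:reduction}, so $h$ is a Kundt wave. For $n=0$ it vanishes. The generalized kernel within the Kundt waves is finite dimensional, by ellipticity on $\cS$. Only finitely many torus weights can therefore occur, and the restriction to a single weight can be dropped.

Finally, consider the pairing of $\cK_n$ with its reflection $\cK_{-n}$, at opposite torus weights. The two shifts along $K$ each contribute $w^{\ii m}$, and the index contractions contribute $w^{2s}$. The integral over the disk is then the bilinear form above, and it multiplies an integral over $\cS$ with positive weight. So the pairing is nondegenerate. Since $\cW_n$ is orthogonal to $\Delta^k\cK_{-n}$ for large $k$, equation \eqref{eq:fitting} shows that it is also nondegenerate on $\cW_n\times\cW_{-n}$. The same applies to the ghosts.

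%==========================================
\section{Equations on the horizon}\label{app:horizon}
%==========================================

Since the equations are polynomial in $u$ and $v$, we may derive them in Lorentzian signature. Consider a null hypersurface with generator $\ell$, foliated by sections that $\ell$ carries into one another. Define $\nabla_\ell\ell=\kappa_\ell\,\ell$ and $\nabla_a\ell=\Omega_a\ell+\Theta_a{}^b\partial_b$, and let $\Theta$ be the trace of $\Theta_{ab}$. The Raychaudhuri and Damour identities are \cite{Damour,GJ}
\begin{equation}\label{eq:identities}
\begin{aligned}
R_{\mu\nu}\ell^\mu\ell^\nu&=-\ell(\Theta)+\kappa_\ell\Theta-\Theta_{ab}\Theta^{ab},\\
R_{\mu a}\ell^\mu&=\Lie_\ell\Omega_a+\Theta\,\Omega_a-\partial_a(\kappa_\ell+\Theta)+\cD^b\Theta_{ab}.
\end{aligned}
\end{equation}

Add the wave \eqref{eq:kundt} with $\psi=0$ to \eqref{eq:gnc}. To first order $u=0$ is null, with generator $\ell=\partial_v-W^a\partial_a$. The Christoffel symbols with an upper $v$ index are $-\frac12\partial_ug_{\mu\nu}$, which gives
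\begin{equation}
\Omega_a=-\tfrac12X_a,\qquad \kappa_\ell=W\cdot X-\kappa,\qquad \Theta_{ab}=\tfrac12\Lie_\ell\gamma_{ab}=-\sigma_{ab}.
\end{equation}
Substituting in \eqref{eq:identities} and linearizing gives the left-hand sides of \eqref{eq:ray} and \eqref{eq:damour}. Terms in the field equation proportional to $g_{\mu\nu}$ do not contribute to these components. As a check, \eqref{eq:damour} is satisfied identically by $W=\dd\alpha+\alpha X$ and $\kappa=F\alpha$, by virtue of \eqref{eq:horizon} and the contracted Bianchi identity on $\cS$.

With matter, the relevant part of the Einstein equation is
\begin{equation}
R_{\mu\nu}=2G_{AB}\,\partial_\mu\phi^A\partial_\nu\phi^B+2f_{IJ}\,\cF^I_{\mu\rho}\cF^J_\nu{}^\rho+(\cdots)\,g_{\mu\nu}.
\end{equation}
On $u=0$ the inverse metric is $\ell\otimes\partial_u+\partial_u\otimes\ell+\gamma^{ab}\partial_a\otimes\partial_b$, and
\begin{equation}
\cF(\partial_u,\ell)=\Phi,\qquad \cF(\partial_a,\ell)=\cE_a,\qquad \cF(\partial_u,\partial_a)=0,\qquad \ell(\phi)=-W\cdot\dd\phi .
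\end{equation}
These give \eqref{eq:force}. They also give $\cF^{vu}=\Phi$ and $\cF^{au}=\cE^a-\Phi W^a$. Since $\sqrt{|g|}=\sqrt\gamma$, the $u$ component of $\nabla_\mu(f_{IJ}\cF^{J\mu\nu})$ is the left-hand side of \eqref{eq:maxwell}. The source is the pullback of $\dd c_{IJ}\wedge\cF^J$ or $c_{IJK}\cF^J\wedge\cF^K$ to $u=0$, where $\cF^I=B^I+\dd b^I\wedge\dd v$.

To obtain \eqref{eq:div}, write $h_{\mu\nu}=2k_{(\mu}Q_{\nu)}$, with $k=\dd v$ and $Q=W+(u\kappa+\psi)\dd v$. The one-form $k$ is closed, divergence free and orthogonal to $Q$, and its dual vector is $\partial_u$. Hence $h$ is traceless and
\begin{equation}
\nabla^\mu h_{\mu\nu}=(\Lie_{\partial_u}Q)_\nu+(\nabla\cdot Q)\,k_\nu .
\end{equation}
The first term is $\kappa\,k_\nu$. The vector dual to $Q$ is $W^a\partial_a+(u\kappa+\psi-u\,W\cdot X)\,\partial_u$, whose divergence is $\cD\cdot W+\kappa-W\cdot X$. Adding the two terms gives \eqref{eq:div}.

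\end{document}
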